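\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\projdim}{proj\,dim}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cp}{cp}
\newcommand{\mm}{\mathfrak m}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\subjclass[2020]{Primary 13D02, 13D45; Secondary 05E40, 05C75.}
\keywords{Extremal Betti numbers, local cohomology, binomial edge ideals, strongly chordal graphs, block graphs}

\begin{document}
\title[Extremal Betti numbers and strongly chordal graphs]{On the extremal Betti numbers of binomial edge ideals of strongly chordal graphs}
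\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed combinatorial formula for the positions and values of all extremal Betti numbers of the binomial edge ideal of a strongly chordal graph, in particular of a block graph or an interval graph. We also show that no formula independent of the base field exists for chordal graphs, even if finitely many suns are excluded.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field and $M$ a finitely generated graded module over a polynomial ring over $K$. Order the pairs $(p,r)$ with $\beta_{p,p+r}(M)\neq 0$ componentwise. The Betti numbers which belong to the maximal pairs are the \emph{extremal Betti numbers} of Bayer, Charalambous and Popescu \cite{BCP}. The one with $p=\projdim M$ and the one with $r=\reg M$ are called \emph{distinguished}. Conca and Varbaro \cite{CV} proved Herzog's conjecture that a squarefree Gr\"obner degeneration preserves the extremal Betti numbers.

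This applies to the binomial edge ideal
\[
J_G=(x_iy_j-x_jy_i\colon \{i,j\}\in E(G))\subset S=K[x_1,\ldots,x_n,y_1,\ldots,y_n]
\]
of a graph $G$ on $[n]$, introduced in \cite{HH} and \cite{O}. Finding these numbers in terms of $G$ is a separate problem. If $G$ is a connected block graph, then $\projdim S/J_G=n-1$ by \cite{EHH}. Herzog and Rinaldo \cite[Theorem 2.2]{HR} computed the corresponding extremal Betti number: if $G$ is indecomposable with $i(G)$ inner and $f(G)$ free vertices, it is $\beta_{n-1,n+i(G)}(S/J_G)=f(G)-1$. They asked for a formula for the regularity and, more ambitiously, for both distinguished extremal Betti numbers.

Mascia and Rinaldo \cite{MR} found both numbers for flower graphs and gave an algorithm for the regularity of block graphs. LaClair \cite{L} described this regularity by families of induced paths, and Williams \cite{W} determined which local cohomology modules of $S/J_G$ vanish for a block graph. For generalized block graphs the depth was computed by Kiani and Saeedi Madani \cite{KS}, and the theorem of Herzog and Rinaldo was extended by Kumar \cite{Ku}. For closed graphs the regularity was found by Ene and Zarojanu \cite{EZ}, the extremal Betti numbers were studied by de Alba and Hoang \cite{AH}, and Peeva \cite{P} proved that $J_G$ has the same Betti numbers as its lexicographic initial ideal.

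In this paper we determine all extremal Betti numbers of $S/J_G$ for every strongly chordal graph $G$. These are the chordal graphs without induced suns \cite{F}. They include the block graphs, generalized block graphs and closed graphs mentioned above, as well as all interval graphs.

To state the result, we label $G$ according to a strong elimination ordering. For a graph $H$ let $c(H)$ be the number of its connected components, $c'(H)$ the number of components having an edge, and $\cp(H)$ the number of cut points. We call $T\subset [n]$ \emph{critical} if for each $t\in T$ either $t$ has two smaller neighbours in different components of $G\setminus T$, or some cut point $y<t$ of $G\setminus T$ ceases to be a cut point when $t$ is put back. Set
\[
p(T)=n+|T|-c(G\setminus T),\qquad r(T)=\cp(G\setminus T)+c'(G\setminus T).
\]
In Theorem~\ref{main} we show that $\beta_{p,p+r}(S/J_G)$ is extremal if and only if $(p,r)$ is maximal among the pairs $(p(T),r(T))$ with $T$ critical, and that in this case
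\[
\beta_{p,p+r}(S/J_G)=\sum_{T\text{ critical},\ (p(T),r(T))=(p,r)} w(G\setminus T).
\]
Here $w(H)$ is an explicit product, given in Definition~\ref{pieces}, which equals $f(H)-1$ for an indecomposable block graph. Thus the theorem of Herzog and Rinaldo is the term $T=\emptyset$ in the case of block graphs. We obtain formulas for the projective dimension and the regularity (Corollary~\ref{pdreg}), and the description of both distinguished extremal Betti numbers of block graphs asked for in \cite{HR} (Theorem~\ref{block}).

The proof yields the Hilbert functions of all local cohomology modules of $S/J_G$. It starts from a Hochster type formula for arbitrary graphs (Proposition~\ref{hochster}). The first formula of this kind, in terms of a poset of prime ideals, is due to \`Alvarez Montaner \cite{A}. We derive the version we need from the generic initial ideal found by Conca, De Negri and Gorla \cite{CDG}, whose Stanley--Reisner complex was also used in \cite{BMRS} and \cite{BMS}. The main step is Proposition~\ref{count}, where the cohomology groups in this formula are computed for strongly chordal graphs.

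One would like to have such a theorem for all chordal graphs. This is not possible. In Theorem~\ref{split} we show that the extremal Betti numbers of an arbitrary squarefree monomial ideal reappear, transposed and rescaled, among those of the binomial edge ideal of a split graph. It is known that Betti numbers of binomial edge ideals may depend on the characteristic \cite{BMSW}. We deduce that even the projective dimension does so for chordal graphs whose induced suns are all as large as we please.

We do not compute the Betti numbers which are not extremal, and we leave open whether they are independent of $K$ for strongly chordal graphs. Since there may be exponentially many critical sets, it also remains to decide whether our formula can be evaluated in polynomial time.

\section{Local cohomology and binomial edge ideals}

All graphs are finite and simple, and they need not be connected. Vertices are positive integers. We write $G[W]$ for the subgraph induced on $W$ and $G\setminus T$ for $G[V(G)\setminus T]$. A \emph{cut point} is a vertex whose removal increases the number of components. We abbreviate $W\cup\{v\}$ by $W\cup v$, and similarly for differences. For $a\in\NN^U$ and $B\subset U$ we put $a(B)=\sum_{v\in B}a_v$ and $|a|=a(U)$.

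Let $\mm$ be the graded maximal ideal of $S$. For a finitely generated graded $S$-module $M$ we set
\[
\lambda_{p,r}(M)=\dim_K H^{2n-p}_\mm(M)_{p+r-2n}.
\]
The following fact is well known, see for instance \cite{CV}.

\begin{Lemma}\label{corners}
The Betti number $\beta_{p,p+r}(M)$ is extremal if and only if $(p,r)$ is maximal among the pairs with $\lambda_{p,r}(M)\neq0$. In this case $\beta_{p,p+r}(M)=\lambda_{p,r}(M)$.
\end{Lemma}

\begin{proof}
By local duality $\lambda_{p,r}(M)=\dim_K\Ext^p_S(M,S)_{-p-r}$. Let $F$ be the minimal graded free resolution of $M$. If $\lambda_{p,r}(M)\ne0$, then $(F_p^*)_{-p-r}\neq0$, so that $\beta_{p,p+l}(M)\ne0$ for some $l\geq r$. If $\beta_{p,p+r}(M)$ is extremal, then in degree $-p-r$ the module $F_p^*$ has dimension $\beta_{p,p+r}(M)$, while $\mm F_p^*$ and $\mm F_{p+1}^*$ vanish. Hence $\lambda_{p,r}(M)=\beta_{p,p+r}(M)$. These two facts imply the assertion.
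\end{proof}

We shall repeatedly use the simplest form of an element matching, compare \cite{J}. Consider a complex with a basis $e_W$ indexed by a family of sets, such that $de_W$ is a linear combination of elements $e_{W\cup v}$ with $v\notin W$. We call $u$ an \emph{apex} if the family is closed under adding and removing $u$, and $e_{W\cup u}$ occurs in $de_W$ whenever $u\notin W$. A complex with an apex is the mapping cone of an isomorphism, and hence is exact.

\begin{Definition}\label{complex}
Let $U\subset W\subset V(G)$. The components of $G[W]$ induce a partition of $U$, which we denote by $\pi_U(W)$. Let $\CC(G,U)$ be the complex of $K$-vector spaces with basis $e_W$, $U\subset W\subset V(G)$, where $e_W$ has degree $|W|$ and
\[
de_W=\sum_{v\notin W,\ \pi_U(W\cup v)=\pi_U(W)}(-1)^{|\{w\in W\colon w<v\}|}\,e_{W\cup v}.
\]
\end{Definition}

Since $\pi_U(W)$ can only become coarser when $W$ grows, we have $d^2=0$. The complex $\CC(G,U)$ is the direct sum of the subcomplexes $\CC(G,U,\pi)$ spanned by the $e_W$ with $\pi_U(W)=\pi$. Let $|\pi|$ be the number of parts of $\pi$. For $a\in\NN^U$, where entries equal to zero are allowed, we define the polynomial
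\[
h(G,U,a)=\sum_\pi\ \prod_{B\in\pi}(a(B)-1)\ \sum_j\dim_K H^j(\CC(G,U,\pi))\,s^{j+|\pi|}.
\]

\begin{Proposition}\label{hochster}
For every graph $G$ on $[n]$ and every integer $m$ one has
\[
\sum_i\dim_K H^i_\mm(S/J_G)_{-m}\,s^i=\sum_{a\in\NN^n,\ |a|=m}h(G,\supp a,a).
\]
\end{Proposition}

\begin{proof}
We may assume that $K$ is infinite. By \cite[Theorem 3.1]{CDG} the $\mathbb Z^n$-graded generic initial ideal of $J_G$ is generated by the monomials $x_ix_jy_{v_1}\cdots y_{v_k}$, where $i,v_1,\ldots,v_k,j$ is a path in $G$ and $k\geq 0$. Let $\Delta$ be its Stanley--Reisner complex. By \cite[Theorem 1.3]{CV}, passing to a squarefree initial ideal does not change the Hilbert functions of the local cohomology modules. So we may replace $S/J_G$ by $K[\Delta]$.

We write $(X,W)$ for the set $\{x_v\colon v\in X\}\cup\{y_v\colon v\in W\}$. It is a face of $\Delta$ if and only if no two distinct elements of $X$ are joined by a path with all interior vertices in $W$. A shortest such path has no interior vertex in $X$. Therefore, for $v\in X$, the set $(X,W)$ is a face if and only if $(X,W\cup v)$ is a face.

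We use Hochster's formula \cite[Theorem 5.3.8]{BH}. The module $H^i_\mm(K[\Delta])$ is concentrated in the $\mathbb Z^{2n}$-degrees $-(\alpha,\beta)$ with $\alpha,\beta\in\NN^n$. Put $X_0=\supp\alpha$ and $U=\supp\beta$. The component of degree $-(\alpha,\beta)$ is $H^i(\DD)$, where $\DD$ is spanned by the faces $(X,W)$ with $X\supset X_0$ and $W\supset U$, placed in degree $|X|+|W|$, and the differential is the simplicial coboundary. For the signs we list $y_1,\ldots,y_n$ before $x_1,\ldots,x_n$.

The faces with $X\not\subset U$ span a subcomplex $\DD'$. Filter it by $|X|$. The associated graded complex has one summand for each $X$, and any $v\in X\setminus U$ is an apex of this summand. Thus $\DD'$ is exact. (A similar cone argument occurs in the proof of \cite[Theorem 1.2]{BMS}.) If $X_0\not\subset U$, then $\DD=\DD'$. So we may assume that $X_0\subset U$. Then $\DD/\DD'$ has as a basis the pairs $(X,W)$ such that $X_0\subset X\subset U\subset W$ and $X$ meets each part of $\pi_U(W)$ at most once.

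Let $\EE\subset\DD/\DD'$ be spanned by those $(X,W)$ for which $X$ meets each part of $\pi_U(W)$ exactly once, and $\min B\notin X$ for each part $B$ disjoint from $X_0$. In such a pair $X$ cannot be enlarged, and $v$ can be added to $W$ if and only if $\pi_U(W\cup v)=\pi_U(W)$. Hence $\EE$ is a subcomplex, and it is a direct sum of copies of the complexes $\CC(G,U,\pi)$ with degrees raised by $|\pi|$. The number of copies belonging to $\pi$ is zero if $X_0$ meets some part twice. Otherwise it is $\prod(|B|-1)$, the product taken over the parts disjoint from $X_0$.

We claim that $\EE\to\DD/\DD'$ is a quasi-isomorphism. Filter both complexes by $|W|$. The associated graded complex of $\DD/\DD'$ has one summand for each $W$. This summand is zero if $X_0$ meets a part of $\pi_U(W)$ twice. Otherwise it is, up to a shift, the tensor product of the diagonal maps $K\to K^B$, where $B$ runs through the parts disjoint from $X_0$. The corresponding summand for $\EE$ is the tensor product of the subspaces $K^{B\setminus\min B}$, which map isomorphically onto the cokernels of these injective maps. This proves the claim.

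Finally fix $a\in\NN^n$ with support $U$, and sum over all $(\alpha,\beta)$ with $\alpha+\beta=a$ and $\supp\beta=U$. On a part $B$ of $\pi$ either $\alpha$ vanishes, which gives the factor $|B|-1$, or $\alpha$ has exactly one nonzero entry $\alpha_v$, with $1\leq\alpha_v\leq a_v-1$, which gives the factor $1$. Since $|B|-1+\sum_{v\in B}(a_v-1)=a(B)-1$, the total contribution of $a$ is $h(G,U,a)$.
\end{proof}

\section{Extremal Betti numbers of strongly chordal graphs}

For $\ell\geq3$, an \emph{$\ell$-sun} consists of a clique $u_1,\ldots,u_\ell$ and an independent set $w_1,\ldots,w_\ell$, where $w_i$ is adjacent exactly to $u_i$ and $u_{i+1}$, indices taken modulo $\ell$. A chordal graph without induced suns is called \emph{strongly chordal}. By Farber \cite{F}, these are the graphs with a \emph{strong elimination ordering}, that is, a labeling such that $i<j$, $k<l$, $k,l\in N[i]$ and $k\in N[j]$ imply $l\in N[j]$. Here $N[i]$ is the closed neighbourhood of $i$. We need only two special cases of this condition.

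\begin{Definition}
A labeling of $G$ is \emph{strong} if the following conditions hold.
\begin{enumerate}
\item[(S1)] The larger neighbours of each vertex form a clique.
\item[(S2)] If $v<v'<u<t$ and $\{v,u\},\{v',u\},\{v,t\}\in E(G)$, then $\{v',t\}\in E(G)$.
\end{enumerate}
\end{Definition}

Throughout this section $G$ is a strongly chordal graph with a strong labeling. Note that the labeling is strong on each induced subgraph.

\begin{Definition}\label{critical}
Let $T\subset V(G)$, and let $Y$ be a set of cut points of $G\setminus T$. The pair $(T,Y)$ is \emph{critical} if each $t\in T$ satisfies at least one of the following conditions.
\begin{enumerate}
\item[(C1)] Two smaller neighbours of $t$ lie in different components of $G\setminus T$.
\item[(C2)] Some $y\in Y$ with $y<t$ is not a cut point of $G\setminus(T\setminus t)$.
\end{enumerate}
The set $T$ is \emph{critical} if $(T,Y)$ is critical when $Y$ is the set of all cut points of $G\setminus T$.
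\end{Definition}

The empty set is always critical, and if $(T,Y)$ is critical for some $Y$, then $T$ is critical.

\begin{Definition}\label{pieces}
Let $H$ be an induced subgraph of $G$. A cut point $y$ of $H$ is a \emph{joint} if its smaller neighbours in $H$ all lie in one component of $H\setminus y$. Given a set $Y$ of cut points of $H$, replace each joint $y\in Y$ by two new vertices $y^-$ and $y^+$, where $y^-$ takes over the edges from $y$ to its smaller neighbours, and $y^+$ those to its larger neighbours. The components of the resulting graph are the \emph{$Y$-pieces} of $H$.

Let $U=V(H)\setminus Y$. For a piece $P$ let $e(P)$ be the number of its new vertices, and put $f(P)=|P\cap U|+e(P)$. For $a\in\NN^U$ we set
\[
\omega(H,Y,a)=\prod_P\bigl(a(P\cap U)+e(P)-1\bigr).
\]
Taking for $Y$ the set of all cut points of $H$, we define
\[
w(H)=\prod_{P\text{ has an edge}}\bigl(f(P)-1\bigr).
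\]
\end{Definition}

Conditions (S1) and (S2) enter through the next lemma.

\begin{Lemma}\label{nested}
Let $u\in V(G)$, and let $A_1,\ldots,A_k$ be the components of the graph $G[\{v\colon v<u\}]$ which contain a neighbour of $u$. Assume that $k\geq1$, and that they are numbered so that the vertices $v_j=\max A_j$ satisfy $v_1<\cdots<v_k$. Let $Z$ be the set of vertices $t>u$ having a neighbour in $A_1$. Then $u$ is adjacent to $v_1,\ldots,v_k$, and each $t\in Z$ is adjacent to $v_1,\ldots,v_k$ and to all larger neighbours of $u$ other than $t$.
\end{Lemma}

\begin{proof}
Suppose that $t\geq u$ has a neighbour in $A_j$, and choose a shortest path from $t$ to $v_j$ in $G[A_j\cup t]$. If it had interior vertices, its smallest vertex would be one of them, and (S1) would provide a shorter path. Hence $t$ is adjacent to $v_j$. In particular, $u$ is adjacent to all $v_j$, and each $t\in Z$ is adjacent to $v_1$. By (S2), $t$ is adjacent to $v_2,\ldots,v_k$. By (S1) applied to $v_1$, it is adjacent to $u$. Now apply (S1) to $u$.
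\end{proof}

Let $U\subset W\subset V(G)$. We say that $W$ is \emph{$U$-critical} if $W\setminus U$ consists of cut points of $G[W]$ and the pair $(V(G)\setminus W,\,W\setminus U)$ is critical. For $a\in\NN^U$ we put
\[
g(G,U,a)=\sum_{W\ U\text{-critical}}\omega(G[W],W\setminus U,a)\,s^{|W|+c(G[W])}.
\]

\begin{Proposition}\label{count}
One has $h(G,U,a)=g(G,U,a)$ for all $U\subset V(G)$ and $a\in\NN^U$.
\end{Proposition}

\begin{proof}
We show by induction on $|V(G)\setminus U|$ that the two sides agree. If $U=V(G)$, both are equal to $s^{|U|+c(G)}\prod_B(a(B)-1)$, where $B$ runs through the components of $G$.

Otherwise let $u$ be the smallest vertex not in $U$. We use the notation of Lemma~\ref{nested}, allowing $k=0$. All $A_j$ are contained in $U$. Call a set $W\supset U$ \emph{trivial} if the neighbours of $u$ in $W$ meet at most one component of $G[W\setminus u]$. In this case $\pi_U(W\cup u)=\pi_U(W\setminus u)$. Moreover, a trivial set is not $U$-critical. Indeed, if $u\in W$, then $u$ is not a cut point of $G[W]$. If $u\notin W$, then $u$ does not satisfy (C1), and it does not satisfy (C2) because no element of $W\setminus U$ is smaller than $u$.

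If $k=0$, then every $W$ is trivial by (S1). Hence $u$ is an apex of each $\CC(G,U,\pi)$, and both sides vanish. From now on let $k\geq1$.

\medskip
\emph{Reduction to $Z=\emptyset$.} By Lemma~\ref{nested}, every $W\supset U$ which meets $Z$ is trivial. These sets span a subcomplex of each $\CC(G,U,\pi)$ with apex $u$, and none of them is $U$-critical. So both sides vanish if $Z\cap U\neq\emptyset$. If $Z\cap U=\emptyset$, the quotient complex is $\CC(G\setminus Z,U,\pi)$, and therefore $h(G,U,a)=h(G\setminus Z,U,a)$.

We claim that also $g(G,U,a)=g(G\setminus Z,U,a)$. A $U$-critical set of $G$ avoids $Z$ and is clearly $U$-critical in $G\setminus Z$. Conversely, let $W$ be $U$-critical in $G\setminus Z$, and let $t\in Z$. If $u\in W$, then $t$ satisfies (C2) with $y=u$, since $W\cup t$ is trivial. If $u\notin W$, then $u$ satisfies (C1), so two of the $v_j$ lie in different components of $G[W]$. As $t$ is adjacent to both, it satisfies (C1) as well. Thus $W$ is $U$-critical in $G$, and the claim follows.

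We may therefore assume that $Z=\emptyset$. Then $A=A_1$ is a component of $G\setminus u$.

\medskip
\emph{The case $k\geq2$.} Extend $a$ to $a'\in\NN^{U\cup u}$ by $a'_u=0$. The vertices $v_1$ and $v_2$ lie in the same part of $\pi_U(W)$ if and only if $u\in W$. Hence $\CC(G,U)$ is the direct sum of the subcomplexes given by $u\notin W$ and by $u\in W$. The first is $\CC(G\setminus u,U)$. The second is $\CC(G,U\cup u)$, because for $u\in W$ the partition $\pi_{U\cup u}(W)$ arises from $\pi_U(W)$ by adding $u$ to the part containing $v_1$. Thus
\[
h(G,U,a)=h(G\setminus u,U,a)+h(G,U\cup u,a').
\]

The same equation holds for $g$. If $u\notin W$, then $u$ satisfies (C1), so $W$ is $U$-critical in $G$ if and only if it is $U$-critical in $G\setminus u$. If $u\in W$, then $u$ separates $v_1$ from $v_2$ in $G[W]$ and in each $G[W\cup t]$. So $u$ is a cut point which is not a joint, and it never serves as $y$ in (C2). Hence $W$ is $U$-critical if and only if it is $(U\cup u)$-critical, and the pieces and the weight $\omega$ are the same in both situations. The induction hypothesis settles this case.

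\medskip
\emph{The case $k=1$.} Put $G'=G\setminus A$, $U_0=U\setminus A$ and $U'=U_0\cup u$. Let $a'\in\NN^{U'}$ agree with $a$ on $U_0$, and let $a'_u=1$. By the induction hypothesis it suffices to prove that
\begin{equation}\label{one}
h(G,U,a)=s^{|A|}a(A)\,h(G',U',a'),\qquad g(G,U,a)=s^{|A|}a(A)\,g(G',U',a').
\end{equation}

The basis of $\CC(G,U)$ is indexed by the sets $A\cup W'$ and $A\cup(W'\setminus u)$ with $U'\subset W'\subset V(G')$. Let $\pi'=\pi_{U'}(W')$, and write the part of $\pi'$ containing $u$ as $B\cup u$ with $B\subset U_0$. The neighbours of $u$ in $G'$ are larger than $u$ and so form a clique. Hence removing $u$ from $W'$ does not change the partition induced on $U_0$. It follows that
\begin{itemize}
\item $\pi_U(A\cup W')$ arises from $\pi'$ by replacing $B\cup u$ with $A\cup B$;
\item $\pi_U(A\cup(W'\setminus u))$ arises from $\pi'$ by replacing $B\cup u$ with the two parts $A$ and $B$, where $B$ is omitted if it is empty.
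\end{itemize}
The basis elements with $B\neq\emptyset$ span a subcomplex $\mathcal L$. If $B=\emptyset$, the two partitions coincide, so $u$ is an apex of $\CC(G,U)/\mathcal L$. All this is compatible with the decomposition according to partitions of $U$. Hence we may compute $h(G,U,a)$ from $\mathcal L$.

If $B\neq\emptyset$, the two partitions are different. Moreover, adding a vertex to $W'$ leaves either of them unchanged if and only if it leaves $\pi'$ unchanged, since $u$ stays in the component of $B$. Therefore, up to the sign of the differential, $\mathcal L$ is the direct sum of two copies of $\CC(G',U',\pi')$ for each $\pi'$ with $B\neq\emptyset$. In the first copy the degrees are raised by $|A|$, and the partition of $U$ has $|\pi'|$ parts. In the second they are raised by $|A|-1$, and the partition has $|\pi'|+1$ parts. So in both copies the exponent of $s$ is raised by $|A|$. Now
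\[
\bigl(a(A)+a(B)-1\bigr)+\bigl(a(A)-1\bigr)\bigl(a(B)-1\bigr)=a(A)\bigl(a'(B\cup u)-1\bigr),
\]
and the $\pi'$ with $B=\emptyset$ do not contribute to $h(G',U',a')$ because $a'_u-1=0$. This proves the first equation of \eqref{one}.

For the second, note that a $U$-critical set contains $u$, since $u$ can satisfy neither (C1) nor (C2). So it is of the form $W=A\cup W'$ with $W'\supset U'$. Suppose first that $u$ has no neighbour in $W'$. Then $u$ is not a cut point of $G[W]$, and $W$ is not $U$-critical. Also $W'$ does not contribute to $g(G',U',a')$, since the piece $\{u\}$ gives the factor $a'_u-1=0$.

Suppose now that $u$ has a neighbour in $W'$. Then $u$ is a joint of $G[W]$ and a cut point of each $G[W\cup t]$, so it never serves as $y$ in (C2). The connected set $A$ is attached to the rest of $G$ only through $u$. Hence, for the vertices of $G'$ other than $u$, deleting $A$ affects neither the property of being a cut point or a joint nor the conditions (C1) and (C2). Thus $W$ is $U$-critical in $G$ if and only if $W'$ is $U'$-critical in $G'$. The pieces of $G[W]$ are $A\cup u^-$, which gives the factor $a(A)$, and the pieces of $G'[W']$, with $u^+$ in place of $u$. Since $a'_u=1$, the latter give the same factors in both graphs. Finally $c(G[W])=c(G'[W'])$, and the second equation of \eqref{one} follows.
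\end{proof}

The last case is a counterpart in local cohomology of the product formula for decomposable graphs in \cite[Proposition 1.3]{HR}. Recall from the introduction that $p(T)=n+|T|-c(G\setminus T)$ and $r(T)=\cp(G\setminus T)+c'(G\setminus T)$.

\begin{Theorem}\label{main}
Let $G$ be a strongly chordal graph on $[n]$ with a strong labeling, and let $K$ be any field.
\begin{enumerate}
\item[(a)] For all $p$ and $r$ one has
\[
\lambda_{p,r}(S/J_G)=\sum\omega(G\setminus T,Y,a),
\]
where the sum is taken over the critical pairs $(T,Y)$ with $p(T)=p$, and the vectors $a\in\NN^n$ with $\supp a=[n]\setminus(T\cup Y)$ and $|a|=2n-p-r$.
\item[(b)] The Betti number $\beta_{p,p+r}(S/J_G)$ is extremal if and only if $(p,r)$ is a maximal element of $\{(p(T),r(T))\colon T\text{ critical}\}$. In this case
\[
\beta_{p,p+r}(S/J_G)=\sum_{T\text{ critical},\ (p(T),r(T))=(p,r)}w(G\setminus T).
\]
\item[(c)] Statements {\rm (a)} and {\rm (b)} also hold for $S/\ini_<(J_G)$, for every monomial order $<$.
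\end{enumerate}
\end{Theorem}

\begin{proof}
(a) For $W=[n]\setminus T$ we have $|W|+c(G[W])=2n-p(T)$. Now combine Propositions~\ref{hochster} and~\ref{count}.

(b) Fix a critical pair $(T,Y)$, and put $H=G\setminus T$ and $U=V(H)\setminus Y$. By (S1) every cut point of $H$ has a smaller neighbour, and by definition a joint also has a larger one. So the $Y$-pieces without an edge are the isolated vertices of $H$, and these lie in $U$. A piece $P$ with an edge has at least two vertices which are not cut points of $P$. An element of $Y$ which is not a joint remains a cut point of its piece, because a path in a piece yields a walk in $H$. Hence $f(P)\geq2$. In particular $w(H)>0$.

Let $a$ have support $U$. It follows that $\omega(H,Y,a)\geq0$, and that $\omega(H,Y,a)>0$ if and only if $a_v\geq2$ for each isolated vertex $v$ of $H$. In that case $|a|\geq|U|+c(H)-c'(H)$, with equality for exactly one $a$. So a nonzero term $(T,Y,a)$ in (a) contributes to $\lambda_{p(T),r}(S/J_G)$, where
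\[
r=|U|+|Y|+c(H)-|a|\leq|Y|+c'(H)\leq r(T).
\]
We have $r=r(T)$ exactly when $Y$ is the set of all cut points of $H$ and $a$ is the minimal vector, and this term equals $w(H)$.

Thus $\lambda_{p(T),r(T)}(S/J_G)>0$ for each critical set $T$, and every nonzero term in (a) contributes at a position $(p(T),r)$ with $T$ critical and $r\leq r(T)$. Therefore the maximal pairs with $\lambda_{p,r}(S/J_G)\neq0$ are the maximal pairs among the $(p(T),r(T))$, and at such a position only the terms with $r=r(T)$ occur. Lemma~\ref{corners} completes the proof.

(c) All initial ideals of $J_G$ are squarefree \cite[Theorem 3.1]{CDG}. So the assertion follows from \cite[Theorem 1.3]{CV} and Lemma~\ref{corners}.
\end{proof}

\begin{Corollary}\label{pdreg}
Let $G$ be a strongly chordal graph. The extremal Betti numbers of $S/J_G$ do not depend on $K$. Moreover,
\begin{align*}
\projdim S/J_G&=\max\{n+|T|-c(G\setminus T)\colon T\text{ critical}\},\\
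\reg S/J_G&=\max\{\cp(H)+c'(H)\colon H\text{ an induced subgraph of }G\}.
\end{align*}
\end{Corollary}

\begin{proof}
Everything is immediate from Theorem~\ref{main}, except that $\reg S/J_G\geq\cp(H)+c'(H)$ for an arbitrary induced subgraph $H$. The theorem applied to $H$ and $T=\emptyset$ gives $\reg S/J_H\geq\cp(H)+c'(H)$, and $\reg S/J_G\geq\reg S/J_H$ by Matsuda and Murai \cite[Corollary 2.2]{MM}.
\end{proof}

\begin{Example}
Let $G$ be the graph on $[6]$ whose edges are the pairs $\{i,j\}$ with $1\leq|i-j|\leq2$. This labeling is strong. The critical sets are $\emptyset$, $\{3\}$, $\{4\}$ and $\{5\}$, with the pairs $(5,1)$, $(6,3)$, $(6,3)$ and $(6,2)$. Both $G\setminus3$ and $G\setminus4$ have two joints, and their pieces are a triangle and two edges, so that $w=2$ in both cases. Hence $\beta_{6,9}(S/J_G)=4$ is the only extremal Betti number.
\end{Example}

\section{Extremal Betti numbers of block graphs}

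Let $G$ be a connected block graph, that is, a connected graph whose blocks are cliques. Its cut points are its inner vertices, so $\cp(G)=i(G)$, and the remaining $f(G)$ vertices are the free ones. The graph is indecomposable if no vertex lies in exactly two blocks. We fix a vertex as the root, and label $G$ so that the distance to the root weakly decreases as the label grows.

This labeling is strong. Indeed, each vertex $v$ other than the root lies in exactly one block $B(v)$ which contains a vertex closer to the root. That vertex is the largest one of $B(v)$, the other vertices of $B(v)$ are as far from the root as $v$, and the neighbours of $v$ outside $B(v)$ are farther away. This gives (S1). In the situation of (S2) we have $u,t\in B(v)$ and $u<t$. Hence $u$ is as far from the root as $v$, and $B(u)=B(v)$. The vertex $v'$ is then at the same distance, so that $v'\in B(u)$, and $v'$ is adjacent to $t$.

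For $t\in T\subset[n]$ let $b_T(t)$ be the number of blocks which contain $t$ and are not contained in $T$.

\begin{Theorem}\label{block}
Let $G$ be a connected block graph on $[n]$, $n\geq2$, labeled as above, and let $\mathcal T$ be the family of all sets $T$ with $b_T(t)\geq3$ for all $t\in T$.
\begin{enumerate}
\item[(a)] A set $T$ is critical if and only if each $t\in T$ lies in at least two blocks which contain a vertex $v<t$ with $v\notin T$.
\item[(b)] The positions $(p,r)$ of the extremal Betti numbers $\beta_{p,p+r}(S/J_G)$ are the maximal elements among the pairs
\[
(p(T),r(T))=\bigl(n+|T|-c(G\setminus T),\ i(G\setminus T)+c'(G\setminus T)\bigr),\qquad T\in\mathcal T.
\]
\item[(c)] Let $r=\max\{r(T)\colon T\in\mathcal T\}$ and $p=\max\{p(T)\colon T\in\mathcal T,\ r(T)=r\}$. Then $r=\reg S/J_G$, and the distinguished extremal Betti number in row $r$ is
\[
\beta_{p,p+r}(S/J_G)=\sum w(G\setminus T),
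\]
summed over the sets $T$ as in {\rm (a)} with $p(T)=p$ and $r(T)=r$.
\item[(d)] {\rm (Herzog--Rinaldo)} If $G$ is indecomposable, then the distinguished extremal Betti number in the last column is $\beta_{n-1,n+i(G)}(S/J_G)=f(G)-1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Two neighbours of a vertex $v$ are adjacent if they lie in the same block at $v$, and otherwise $v$ separates them in $G$. Hence a cut point of an induced subgraph remains a cut point in every larger induced subgraph, and (C2) never holds. For the same reason (C1) is the stated condition, and $b_T(t)$ is the number of components of $G\setminus T$ which contain a neighbour of $t$.

(b) The larger neighbours of $t$ lie in a single block, so every $T\in\mathcal T$ is critical. Conversely, a critical set satisfies $b_T(t)\geq2$ for all $t\in T$, and this property passes to subsets. For any $t\in T$ we have
\begin{equation}\label{step}
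p(T\setminus t)=p(T)+b_T(t)-2.
\end{equation}
If $b_T(t)=2$, then putting $t$ back creates the new cut point $t$, destroys no cut point, and lowers $c'$ by at most one. So $r(T\setminus t)\geq r(T)$. By removing such elements one at a time, we pass from any critical $T$ to a set $T'\in\mathcal T$ with $p(T')=p(T)$ and $r(T')\geq r(T)$. Now (b) and (c) follow from Theorem~\ref{main}.

(d) Let $T\neq\emptyset$ be critical, and remove its elements one by one. By \eqref{step} the value of $p$ never decreases. It increases in the last step, because the last vertex lies in at least three blocks. Thus $p(T)<p(\emptyset)=n-1$. Furthermore $r(\emptyset)=i(G)+1$. A joint of $G$ would lie in exactly two blocks, so there is none, and $w(G)=f(G)-1$.
\end{proof}

The next example shows that for the values in (c) one cannot restrict the sum to $\mathcal T$.

\begin{Example}
Let $G$ consist of the triangles $\{1,2,9\}$, $\{3,4,9\}$, $\{5,6,10\}$, $\{7,8,10\}$ and the edge $\{9,10\}$, with root $10$. The critical sets are the following.
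\[
\begin{array}{c|cccc}
T&\emptyset&\{9\}&\{10\}&\{9,10\}\\ \hline
(p(T),r(T))&(9,3)&(8,4)&(8,4)&(8,4)\\
w(G\setminus T)&7&3&3&1
\end{array}
\]
So the extremal Betti numbers are $\beta_{9,12}(S/J_G)=7$ and $\beta_{8,12}(S/J_G)=3+3+1=7$. The set $\{9,10\}$ does not belong to $\mathcal T$.
\end{Example}

\section{Split graphs and squarefree monomial ideals}

Let $R=K[z_1,\ldots,z_q]$, and let $I\subset R$ be a nonzero proper squarefree monomial ideal. We define a graph $G(I)$ as follows. Start with a clique on $Q=[q]$. For each minimal monomial generator of $I$, with support $F\subset Q$, add $q+2$ new vertices whose neighbourhood is $F$. Let $L$ be the set of new vertices, and put $n=q+|L|$. As $L$ is independent, $G(I)$ is a split graph, and in particular it is chordal.

\begin{Theorem}\label{split}
Let $G=G(I)$. The extremal Betti numbers of $S/J_G$ in homological degree at least $n-1$ are precisely the numbers
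\[
\beta_{n-1+j,\,n+i+j}(S/J_G)=(n-1-i-j)\,\beta_{i,i+j}(R/I),
\]
where $\beta_{i,i+j}(R/I)$ runs through the extremal Betti numbers of $R/I$. In particular,
\[
\projdim S/J_G=n-1+\reg R/I.
\]
\end{Theorem}

\begin{proof}
We use Proposition~\ref{hochster} to compute $H^l_\mm(S/J_G)$ for $l\leq n+1$. The neighbours of a vertex of $L$ form a clique, so any vertex of $L\setminus U$ is an apex of each $\CC(G,U,\pi)$. Hence we need only consider the sets $U=[n]\setminus\sigma$ with $\sigma\subset Q$. Then $W=[n]\setminus\tau$ with $\tau\subset\sigma$.

Let $\Delta$ be the Stanley--Reisner complex of $I$. If $\tau\notin\Delta$, then $\tau$ contains the support of a generator, and $q+2$ vertices of $L$ are isolated in $G[W]$. In this case $|W|+|\pi_U(W)|\geq|L|+q+2=n+2$. If $\tau\in\Delta$, then $G[W]$ is connected. So for $l\leq n+1$ only the partition $\{U\}$ with one part matters. After changing the signs of basis elements, $\CC(G,U,\{U\})$ is the augmented chain complex of the restriction $\Delta_\sigma$, and
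\[
H^{n-j}(\CC(G,U,\{U\}))\cong\widetilde H_{j-1}(\Delta_\sigma;K).
\]
For each $a$ with support $U$, this space contributes $|a|-1$ times to $H^{n+1-j}_\mm(S/J_G)_{-|a|}$. We have $|a|\geq n-|\sigma|$, with equality for exactly one $a$. Furthermore, by Hochster's formula for Betti numbers \cite[Theorem 5.5.1]{BH},
\[
\beta_{i,i+j}(R/I)=\sum_{|\sigma|=i+j}\dim_K\widetilde H_{j-1}(\Delta_\sigma;K).
\]
It follows that, for $j\geq0$ and all $i$,
\[
\lambda_{n-1+j,\,i+1}(S/J_G)=(n-1-i-j)\,\beta_{i,i+j}(R/I)+\sum_{i'>i}m_{i,i',j}\,\beta_{i',i'+j}(R/I)
\]
with integers $m_{i,i',j}\geq0$. If $\beta_{i,i+j}(R/I)\neq0$, then $i+j\leq q$, and so $n-1-i-j>0$. Hence the maximal pairs $(p,r)$ with $p\geq n-1$ and $\lambda_{p,r}(S/J_G)\neq0$ are the pairs $(n-1+j,\,i+1)$ with $\beta_{i,i+j}(R/I)$ extremal, and at these positions the last sum vanishes. The theorem follows from Lemma~\ref{corners}.
\end{proof}

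We conclude that the hypothesis of Theorem~\ref{main} cannot be weakened to the exclusion of finitely many suns.

\begin{Corollary}
For every $m\geq3$ there is a connected chordal graph $G$, without an induced $\ell$-sun for $3\leq\ell\leq m$, such that $\projdim S/J_G$ depends on the characteristic of $K$.
\end{Corollary}

\begin{proof}
The barycentric subdivision of a triangulation of the real projective plane is the independence complex of a graph $\Gamma$. Let $I(\Gamma)$ be its edge ideal. By Hochster's formula, $\reg R/I(\Gamma)$ equals $3$ in characteristic $2$, and is at most $2$ in all other characteristics. B\i y\i ko\u{g}lu and Civan \cite[Corollary 3.6]{BC} proved that replacing an edge of a graph by a path with four edges raises the regularity of the edge ideal by exactly one, over any field. Applying this repeatedly to all edges, we obtain a graph $\Gamma'$ without cycles of length at most $m$ for which the regularity of $I(\Gamma')$ depends on the characteristic. By Theorem~\ref{split}, so does $\projdim S/J_G$ for $G=G(I(\Gamma'))$.

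Suppose that $u_1,\ldots,u_\ell,w_1,\ldots,w_\ell$ form an induced $\ell$-sun in $G$. The vertices of $L$ have degree $2$, so all $u_i$ lie in $Q$. Each $w_i$ fails to be adjacent to some $u_j$, and hence lies in $L$. Therefore each $\{u_i,u_{i+1}\}$ is an edge of $\Gamma'$, and $\ell>m$.
\end{proof}

\end{document}
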